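\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\title{Bounds on area and charge for unstable marginally trapped surfaces with cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Simon's inequality $\Lambda^*A^2-4\pi(1-g)A+16\pi^2Q^2\le0$ relates the area $A$, the charge $Q$ and the genus $g$ of a marginally outer trapped surface (MOTS). Here $\Lambda^*=\Lambda+\lambda_0$, where $\lambda_0$ is the principal eigenvalue of the stability operator, so upper bounds result only if $\lambda_0>-\Lambda$. We remove this restriction by using the higher eigenvalues $\lambda_m$ of this non-self-adjoint operator. For $0\le\tau<1$ one may take $\Lambda^*=\Lambda+(1-\tau)\lambda_0+\tau\re\lambda_m$ whenever this is positive, provided $1-g$ is replaced by $1-g+C_\tau m$, with $C_\tau$ depending only on $\tau$. No symmetry is assumed. For $\Lambda>0$ it follows that $\Lambda A$, $\sqrt\Lambda|Q|$ and $g$ are bounded linearly in the number of unstable modes, with a coefficient depending only on $\lambda_0/\Lambda$. The range $\tau<1$ is optimal: in contrast to the time-symmetric case, there are marginally outer trapped spheres with a bounded number of unstable modes and arbitrarily large $\Lambda A$.
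\end{abstract}

Throughout, a marginally outer trapped surface (MOTS) is a smooth, closed, connected, orientable spacelike 2-surface ${\cal S}$ whose outgoing null expansion $\theta^{(l)}$ is zero. Its future null normals are normalised by $l^ak_a=-1$. Varying $\theta^{(l)}$ along $\psi v^a$, where $v^a=\beta l^a-k^a$ with $\beta\ge0$ is fixed, gives the stability operator \cite{AMS}
\begin{equation}\label{L}
\begin{gathered}
L\psi=-(D^a-\Omega^a)(D_a-\Omega_a)\psi+(K-W)\psi,\\
W=G_{ab}k^al^b+\beta\big(|\sigma^{(l)}|^2+G_{ab}l^al^b\big).
\end{gathered}
\end{equation}
Here $D$ and $K$ are the covariant derivative and the Gauss curvature of ${\cal S}$, and $\Omega$ and $\sigma^{(l)}$ are the torsion and the shear of $l^a$. The eigenvalues of $L$ are complex in general. We list them with algebraic multiplicity as $\lambda_0<\re\lambda_1\le\re\lambda_2\le\dots\to\infty$, where $\lambda_0$ is real. The \emph{index} of ${\cal S}$ is the number of eigenvalues with negative real part.

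Sharpening the bounds of \cite{HSN,EW,DJR}, Simon \cite{WS} proved that
\begin{equation}\label{simon}
(\Lambda+\lambda_0)A+\frac{16\pi^2Q^2}{A}\le4\pi(1-g).
\end{equation}
Senovilla \cite{JS} recently studied a version in which $\Lambda$ is replaced by the minimum of $G_{ab}k^al^b$. These inequalities give no upper bound on $A$, $|Q|$ or $g$ once ${\cal S}$ is sufficiently unstable.

The upper bounds known beyond this threshold concern self-adjoint operators. For minimal surfaces of index one in time-symmetric data, Cruz, Lima and de Sousa \cite{CLS} showed that $\Lambda A+16\pi^2Q^2/A$ is at most $12\pi$ for even $g$ and $16\pi$ for odd $g$. Estimates for higher index can be found in \cite{GNS,RC}. For MOTS, the results of \cite{ALY,NP} use the index of the symmetrised operator of Galloway and Schoen \cite{GS}, obtained by deleting $\Omega$ from (\ref{L}). That operator no longer describes the variation of $\theta^{(l)}$, and we shall see that its index is not controlled by the index of $L$.

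Our main result refers to the spectrum of $L$ itself.

\bigskip\noindent
{\bf Theorem 1.} Let ${\cal S}$ be a MOTS of area $A$ and genus $g$ in a spacetime with
\begin{equation}\label{ein}
G_{ab}+\Lambda g_{ab}=2\Big(F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}\Big)+T^{mat}_{ab},
\end{equation}
where $\Lambda$ is any real number and $T^{mat}_{ab}$ obeys the dominant energy condition. Put $4\pi Q=\int_{\cal S}F_{ab}l^ak^b\,dA$. Let $m\ge0$ and $0\le\tau<1$ be such that
\[
\Lambda^*=\Lambda+(1-\tau)\lambda_0+\tau\re\lambda_m>0 .
\]
Then
\begin{equation}\label{main}
\Lambda^*A+\frac{16\pi^2Q^2}{A}\le4\pi N,\qquad N=1-g+C_\tau m,
\end{equation}
where, with the absolute constant $c_0$ of (\ref{has}) below,
\begin{equation}\label{const}
C_\tau=c_0\,\tau Te^{\tau T},\qquad T=\frac{60-12\ln(1-\tau)}{1-\tau}.
\end{equation}
In particular, with $q^*=2\sqrt{\Lambda^*}Q$,
\begin{gather}
g<1+C_\tau m,\qquad |q^*|\le N,\label{gq}\\
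2\pi\Big[N-\sqrt{N^2-q^{*2}}\Big]\le\Lambda^*A\le2\pi\Big[N+\sqrt{N^2-q^{*2}}\Big].\label{area}
\end{gather}

\medskip\noindent
{\bf Proof.} There is no min-max principle for $\lambda_m$, so we compare heat traces instead. We use two known results. The first is Kato's inequality in the form given by Hess, Schrader and Uhlenbrock \cite{HSU}. For a metric connection $\nabla$ on a real vector bundle of rank two over ${\cal S}$, and a smooth function $P$,
\begin{equation}\label{kato}
\Tr e^{-t(\nabla^*\nabla+P)}\le2\Tr e^{-t(-\Delta+P)} .
\end{equation}
The second is Hassannezhad's refinement \cite{AH} of Korevaar's theorem \cite{NK}. The eigenvalues $0=\mu_0<\mu_1\le\dots$ of $-\Delta$ on any closed orientable surface satisfy
\begin{equation}\label{has}
\mu_jA\le c_0(j+g).
\end{equation}

\medskip\noindent
\emph{Step 1: gauge and scale.} Put $H=L+\Lambda$, $z_j=\lambda_j+\Lambda$ and $U=W-\Lambda$. By (\ref{ein}) and the energy condition, $U\ge(F_{ab}l^ak^b)^2\ge0$.

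Let $\phi$ and $\phi^*$ be positive principal eigenfunctions of $H$ and of its adjoint $H^*$ \cite{AMS}. Conjugating $H$ by $(\phi/\phi^*)^{1/2}$ preserves the spectrum and only changes $\Omega$ by a gradient. We may therefore assume $\phi=\phi^*=e^f$. Then $e^f$ is the ground state, with eigenvalue $z_0$, of
\[
H_s=\tfrac12(H+H^*)=-\Delta+K-U-|\Omega|^2 .
\]
This means that
\begin{equation}\label{gs}
K-\Delta f=z_0+U+|\Omega|^2+|df|^2\ge z_0,
\end{equation}
and that
\begin{equation}\label{gsr}
\langle(H_s-z_0)\psi,\psi\rangle=\int|d\psi-\psi\,df|^2 .
\end{equation}
Integrating (\ref{gs}) and using the Cauchy--Schwarz inequality gives (\ref{simon}). This settles the cases $m=0$ and $\tau=0$.

In the remaining cases we use $\re z_m\ge\Lambda^*>0$ to choose the unit of length so that $\re z_m=1-\tau$. Then $\Lambda^*=(1-\tau)(z_0+\tau)$, whence
\[
z_0>-\tau>-1,\qquad \Lambda^*-z_0=\tau(1-\tau-z_0)<\tau .
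\]
In view of (\ref{simon}), it suffices to prove that in these units
\begin{equation}\label{goal}
A\le4\pi c_0\,Te^{\tau T}m .
\end{equation}
We write
\[
J=-\Delta+K,\qquad Z(t)=\Tr e^{t\Delta},\qquad\Theta(t)=\Tr e^{-tJ},
\]
and note that $J\ge H_s\ge-1$.

\medskip\noindent
\emph{Step 2: a lower bound for the heat trace.} We claim that
\begin{equation}\label{low}
Z(t)+g-1\le\Theta(t)\le\sum_je^{-t\re z_j}.
\end{equation}
The Hodge Laplacian $D^*D+K$ on one-forms has heat trace $2(Z-1)+2g$. So the first inequality follows from (\ref{kato}).

The second is a parabolic analogue of the comparison in \cite{GS}. For smooth $\psi>0$ let $u_+=e^{-tH}\psi$ and $u_-=e^{-tH^*}\psi$. These functions are positive and satisfy
\[
\partial_t\ln u_\pm=\Delta\ln u_\pm\mp\dv\Omega+|d\ln u_\pm\mp\Omega|^2-K+U .
\]
Averaging the two equations and using the convexity of $|\cdot|^2$, we find that $u=\sqrt{u_+u_-}$ obeys $\partial_tu\ge-Ju$. Hence $u\ge e^{-tJ}\psi$ by the maximum principle.

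Now let $\psi$ tend to the delta function at a point, and evaluate at the same point. The kernels of $e^{-tH}$ and $e^{-tH^*}$ agree on the diagonal, so they dominate the kernel of $e^{-tJ}$ there. Thus $\Theta(t)\le\Tr e^{-tH}=\sum_je^{-tz_j}$ by Lidskii's theorem, and (\ref{low}) follows.

\medskip\noindent
\emph{Step 3: an upper bound.} We claim that
\begin{equation}\label{up}
\sum_je^{-4\re z_j}\le2e^6Z(2).
\end{equation}
Orthonormalising the generalised eigenfunctions of $H$ gives an orthonormal system $\psi_j$ with $\langle H_s\psi_j,\psi_j\rangle=\re z_j$. By Jensen's inequality, the left side of (\ref{up}) is at most $\Tr e^{-4H_s}$.

To estimate this trace, consider the elliptic operator
\[
{\cal D}(\psi,\psi')=(d\psi-\psi\,df)+*(d\psi'-\psi'df)
\]
from pairs of real functions to one-forms. Exact and co-exact forms are orthogonal, so its kernel is spanned by $(e^f,0)$ and $(0,e^f)$. By (\ref{gsr}), ${\cal D}^*{\cal D}\le2(H_s-z_0)\oplus2(H_s-z_0)$. Since ${\cal D}^*{\cal D}$ and ${\cal DD}^*$ have the same non-zero spectrum,
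\begin{equation}\label{susy}
2\Tr e^{-4(H_s-z_0)}\le\Tr e^{-2{\cal D}^*{\cal D}}\le2+\Tr e^{-2{\cal DD}^*}.
\end{equation}

Following an idea of \cite{FC}, we multiply the metric of ${\cal S}$ by $e^{2f}$ and mark the resulting quantities by hats. The map $\alpha\mapsto\hat\alpha=e^f\alpha$ is a pointwise isometry from one-forms in the old metric to one-forms in the new one, and $\hat K\,d\hat A=(K-\Delta f)\,dA$. Bochner's formula gives
\begin{align}
\|{\cal D}^*\alpha\|^2&=\int e^{-2f}\big[(\dv\hat\alpha)^2+(\dv*\hat\alpha)^2\big]dA\nonumber\\
&=\int\big[(\widehat{\dv}\,\hat\alpha)^2+(\widehat{\dv}*\hat\alpha)^2\big]d\hat A\nonumber\\
&=\int|\hat D\hat\alpha|^2\,d\hat A+\int(K-\Delta f)|\alpha|^2\,dA .\label{boch}
\end{align}
Let $\nabla$ be the pull-back of $\hat D$ under $\alpha\mapsto\hat\alpha$. It is a metric connection. By the conformal invariance of the Dirichlet integral, the first term in (\ref{boch}) equals $\int|\nabla\alpha|^2dA$. Hence ${\cal DD}^*=\nabla^*\nabla+K-\Delta f$.

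Now (\ref{kato}), (\ref{gs}) and $z_0>-1$ give $\Tr e^{-2{\cal DD}^*}\le2e^2Z(2)$. Inserting this in (\ref{susy}) and using $Z\ge1$, we obtain $\Tr e^{-4H_s}\le e^4(1+e^2Z(2))\le2e^6Z(2)$.

\medskip\noindent
\emph{Step 4: comparison of different times.} We claim that for all $T\ge2$
\begin{equation}\label{doub}
Z(2)\le e^9T^9\big(\Theta(T)+1\big).
\end{equation}
No pointwise bound on $K$ is available, only $J\ge-1$.

Let $u$ be smooth and positive, and put $\varrho=|du|^2/u$. Let $b=D^2u(e,e)$, where $e$ is a unit vector orthogonal to $du$. On the critical set of $u$, where $D^2u=0$ almost everywhere, put $b=0$. Then $|D^2u|^2\ge\big|d|du|\big|^2+b^2$ almost everywhere. We write $J[\psi]=\int(|d\psi|^2+K\psi^2)$. Bochner's formula and the identity $\int\dv(\varrho\,du)=0$ give, respectively,
\begin{equation}\label{two}
\int(\Delta u)^2\ge J[\,|du|\,]+\int b^2,\qquad\int\varrho\,(3\Delta u-2b-\varrho)=0 .
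\end{equation}
We apply (\ref{two}) twice, using the kernel $p_s(x,y)$ of $e^{s\Delta}$.

The first application is a calculation of Bakry--\'Emery type \cite{BE}. Take $u=\sqrt{p_s(x,\cdot)}$ and $I(s)=\int|du|^2$. Then $\partial_su=\Delta u+\varrho$, and $\int\varrho^2\ge I^2$ because $\int u^2=1$. Therefore
\[
-\tfrac12I'=\int\big[(\Delta u)^2+\varrho\Delta u\big]\ge-I+\int\Big[b^2+\tfrac23\varrho b+\tfrac13\varrho^2\Big]\ge-I+\tfrac29I^2 .
\]
Integration gives $1/I\ge\frac29(1-e^{-2s})$, so that
\begin{equation}\label{fish}
\int\frac{|d_yp_s(x,y)|^2}{p_s(x,y)}\,dA_y=4I\le36\qquad\mbox{for all $x$ and }s\ge\tfrac12 .
\end{equation}
Let $n$ be the number of negative eigenvalues of $J$, and let $\psi$ be a normalised eigenfunction for one of them. By (\ref{fish}) and the Cauchy--Schwarz inequality,
\[
\int\Big(\int|d_yp_s|\,\psi(y)\,dA_y\Big)^2dA_x\le36\iint p_s(x,y)\psi(y)^2\,dA_y\,dA_x=36 .
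\]
As $J\ge-1$, expansion in eigenfunctions of $J$ yields
\begin{equation}\label{neg}
\int J\big[\,|dp_s(x,\cdot)|\,\big]\,dA_x\ge-36n\qquad\mbox{for }s\ge\tfrac12 .
\end{equation}

For the second application take $u=p_{t/2}(x,\cdot)$ with $t\ge1$, and integrate (\ref{two}) over $x$. Norms now refer to $L^2({\cal S}\times{\cal S})$. Put $\nu=-Z'/Z$ and $r=\Delta u+\nu u$. Then
\[
\|u\|^2=Z,\quad\langle\varrho,u\rangle=\nu Z,\quad\|r\|^2=-\nu'Z,\quad\|\Delta u\|^2=\nu^2Z+\|r\|^2 .
\]
The second relation in (\ref{two}) becomes
\[
3\nu^2Z=\langle\varrho,3r-2b\rangle-\|\varrho\|^2\le\tfrac14\|3r-2b\|^2\le\tfrac92\|r\|^2+2\|b\|^2 .
\]
The first, together with (\ref{neg}), gives $\|b\|^2\le\nu^2Z+\|r\|^2+36n$. Hence $\nu^2Z\le7\|r\|^2+72n$, that is,
\begin{equation}\label{ric}
7\nu'+\nu^2\le72\,n/Z\qquad\mbox{for }t\ge1 .
\end{equation}

We have $n\le\Theta(T)$, and $Z(T)\le\Theta(T)+1$ by (\ref{low}). So (\ref{doub}) is clear if $Z(2)\le nT^2$. Otherwise let $T_1$ be the largest $t\in[2,T]$ with $Z(t)\ge nT^2$. Then $Z(T_1)\le T^2(\Theta(T)+1)$.

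On $[1,T_1]$ the function $\tilde\nu=\nu-9/T$ is non-increasing, and by (\ref{ric}) it satisfies $7\tilde\nu'\le-\tilde\nu^2$ wherever it is positive. Thus $\nu\le7/(t-1)+9/T$. Integrating from $2$ to $T_1$ gives $Z(2)\le e^9T^7Z(T_1)$, which proves (\ref{doub}).

\medskip\noindent
\emph{Step 5: conclusion.} Let $T$ be as in (\ref{const}). For $j<m$ we have $e^{-T\re z_j}\le e^{\tau T}$. For $j\ge m$ we have $e^{-T\re z_j}\le e^{4-(1-\tau)T}e^{-4\re z_j}$. Combining (\ref{low}), (\ref{up}) and (\ref{doub}) gives
\[
\Theta(T)\le me^{\tau T}+2e^{19}T^9e^{-(1-\tau)T}\big(\Theta(T)+1\big).
\]
With $\ell=-\ln(1-\tau)$ we have $9\ln T\le9\ln60+10.8\,\ell$, so
\[
\ln(4e^{19}T^9)\le58+11\ell\le(1-\tau)T .
\]
The coefficient of $\Theta(T)+1$ is therefore at most $1/2$. Using (\ref{low}) once more,
\[
Z(T)+g\le\Theta(T)+1\le4me^{\tau T}.
\]
Finally, let $j$ be the number of eigenvalues of $-\Delta$ in $[0,1/T]$. Then $j\le eZ(T)$ and $\mu_j>1/T$, and (\ref{has}) gives $A\le c_0T(j+g)\le4e\,c_0Te^{\tau T}m$. This implies (\ref{goal}), and hence (\ref{main}). The bounds (\ref{gq}) and (\ref{area}) follow by solving (\ref{main}) for $A$. \hfill$\Box$

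\bigskip\noindent
{\bf Remarks.}
\begin{enumerate}
\item For $m=0$ or $\tau=0$ we recover the theorem of \cite{WS} in the case $\Lambda+\lambda_0>0$. For any $\tau>0$ the hypothesis $\Lambda^*>0$ holds for all large $m$. Theorem 1 thus applies to every MOTS, whatever the sign of $\Lambda$. For pairs $(m,\tau)$ with $\Lambda^*\le0$ we claim nothing beyond (\ref{simon}).
\item The linear growth in $m$ is optimal for $\tau>0$, since Weyl's law gives $\Lambda^*A\sim4\pi\tau m$ on any fixed MOTS with $\Omega=0$. The value of $C_\tau$, on the other hand, is large, and we have not tried to optimise it.
\item The field equations enter only through the lower bound on $U$. Hence $Q^2$ may include the square of the magnetic charge. In the spirit of \cite{JS}, $\Lambda$ may also be increased by $\min T^{mat}_{ab}k^al^b$.
\item Step 3 also yields a sharp spectral gap. The first term in (\ref{boch}) is at least half of the line above it, so ${\cal DD}^*\ge2z_0$. By (\ref{gsr}), $H_s-z_0\ge2z_0$ on the orthogonal complement of $e^f$, which contains all non-principal eigenfunctions of $H$. Thus
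\[
\re\lambda_1-\lambda_0\ge2(\Lambda+\lambda_0),
\]
with equality on the horizons of Schwarzschild--de Sitter.
\end{enumerate}

It is natural to ask whether $\lambda_0$ can be eliminated by taking $\tau=1$. For spheres with $\Omega=0$ this is possible. Indeed, by \cite{GNS} an operator $-\Delta-P$ on a sphere has at least $c\int P$ negative eigenvalues, with $c>0$ absolute, and one applies this to $L-\lambda_m$. In general it is impossible, even if the constant may depend on $m$ in an arbitrary way.

\bigskip\noindent
{\bf Theorem 2.} Let $\Lambda>0$. There are an integer $m$ and a sequence of spherical MOTS, in spacetimes satisfying (\ref{ein}) with $F_{ab}=0$ and the dominant energy condition, such that $\re\lambda_m>0$ for $v^a=-k^a$, while $A\to\infty$.

\medskip\noindent
{\bf Proof.} We use a dumbbell whose neck widens very rapidly. Without torsion, such a neck would carry unstable modes at many different length scales. A suitable $\Omega$ removes all but a bounded number of them.

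\medskip\noindent
\emph{Step 1: a model on the cylinder.} On the circle of length $2\pi$ let
\[
B=-\partial_\theta^2-1+\eta\cos2\theta .
\]
For $\eta=0$ the spectrum is $-1,0,0,3,\dots$, and the double eigenvalue splits into $\pm\eta/2+O(\eta^2)$. Fix a small $\eta\in(0,1)$. Then $B$ has two negative eigenvalues $-\kappa_0^2<-\kappa_1^2$, with real normalised eigenfunctions $e_0,e_1$, and is positive definite on their orthogonal complement.

The functions $e_0^2$, $e_0e_1$, $e_1^2$ are linearly independent, because $e_1/e_0$ is continuous and not constant. So there is a smooth real $a(\theta)$ whose matrix elements $a_{ij}=\int ae_ie_j\,d\theta$ are $a_{00}=a_{01}=1$ and $a_{11}=-1$. Put
\[
M=-(\partial_x-\epsilon a)^2+B .
\]
We claim the following for small $\epsilon>0$.
\begin{quote}
$(*)$ Let $u$ be a bounded solution of $Mu=0$, either on $\mathbb R\times S^1$, or on one of the half-cylinders $\pm x\ge0$ with $u=0$ at $x=0$. Then $u=0$.
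\end{quote}

Suppose not. We may take $u$ real with $\sup|u|=1$. Elliptic estimates bound all derivatives of $u$ uniformly in $\epsilon$. Write $u=f_0(x)e_0+f_1(x)e_1+u^\perp$. Then $(-\partial_x^2+B)u^\perp=O(\epsilon)$, together with all derivatives.

The function $Y(x)=\int(u^\perp)^2d\theta$ is bounded, vanishes on the boundary if there is one, and obeys $Y''\ge cY-O(\epsilon^2)$ with $c>0$. The maximum principle gives $Y=O(\epsilon^2)$. By elliptic estimates, $u^\perp=O(\epsilon)$ in $C^1$, uniformly in $x$.

To control $f_0$ and $f_1$ we use solutions $e^{p_jx}\varphi_j(\theta)$ of the adjoint equation, that is, $B\varphi_j=(p_j+\epsilon a)^2\varphi_j$. The eigenvalues $-\kappa_j^2$ are simple and non-zero, so the implicit function theorem provides such solutions with
\begin{align*}
p_j&=i\kappa_j-\epsilon a_{jj}+O(\epsilon^2),\\
\varphi_j&=e_j+2i\epsilon\kappa_j(B+\kappa_j^2)^{-1}(a-a_{jj})e_j+O(\epsilon^2).
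\end{align*}
The inverse is taken on the complement of $e_j$. Using $Mu=0$ one checks that
\[
I_j(x)=\int\big(\partial_xu-(p_j+2\epsilon a)u\big)\varphi_j\,d\theta=f_j'-i\kappa_jf_j+O(\epsilon)
\]
satisfies $I_j'=-p_jI_j$. Note that $\re p_0<0<\re p_1$.

On the whole cylinder, boundedness forces $I_0=I_1=0$. As the $f_j$ are real, this gives $u=O(\epsilon)$, a contradiction.

On $x\le0$, boundedness forces $I_1=0$, so $f_1$ and $f_1'$ are $O(\epsilon)$. Hence $\partial_xu=f_0'(0)e_0+O(\epsilon)$ at $x=0$, where $u$ vanishes. It follows that
\[
0=\operatorname{Im}I_1(0)=\frac{2\epsilon\kappa_1a_{01}}{\kappa_1^2-\kappa_0^2}\,f_0'(0)+O(\epsilon^2).
\]
So $f_0'(0)=O(\epsilon)$, and $|I_0(x)|\le|I_0(0)|=O(\epsilon)$ for $x\le0$. Again $u=O(\epsilon)$, a contradiction. On $x\ge0$ the same argument applies with the indices $0$ and $1$ exchanged. This proves $(*)$.

We now fix $\epsilon$. Below, $R$ is a large parameter, and $c,C$ are positive constants independent of $R$.

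\medskip\noindent
\emph{Step 2: the surfaces.} Choose a smooth even function $b_1\ge0$ supported in $[-1,1]$, with $b_1(0)>0$ and $\int_0^1b_1=1$. On $[-R,R]$ define
\[
b_R(x)=R^2b_1\big(R(R-|x|)\big),\qquad y''=1-b_R,\qquad y(0)=y'(0)=0 .
\]
Then $y'(\pm R)=0$ and $|y-x^2/2|\le1$. We give $[-R,R]\times S^1$ the metric
\[
w\,(dx^2+d\theta^2),\qquad w=\exp\big(2y+\tfrac\eta2\cos2\theta\big),
\]
for which $Kw=b_R-1+\eta\cos2\theta$.

Close each end by identifying $(\pm R,\theta)$ with $(\pm R,-\theta)$. Since $w$ is even about $x=\pm R$ and even in $\theta$, the result is a sphere whose metric is smooth except at four cone points of angle $\pi$. Near these points $K>0$. In a complex coordinate $\xi$ centred at such a point the metric is therefore $e^{2h}|d\xi|^2$, with $h$ superharmonic and $h\to\infty$ as $\xi\to0$.

We replace $h$ by $\Phi(h)$, where $\Phi$ is smooth, concave and non-decreasing, equals the identity up to some large value, and is eventually constant. This makes the metric smooth. It changes $w$ only in four arbitrarily small discs, where $w$ does not increase and $K\ge0$ is preserved. We call the sphere ${\cal S}$, and the complement of the discs ${\cal S}'$.

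From now on, integrals and pointwise norms refer to the flat metric $dx^2+d\theta^2$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $dA=w\,dx\,d\theta$. Let
\[
{\cal E}(\psi)=\int\big(|d\psi|^2+b_R|\psi|^2\big).
\]
We take the discs inside $|x|>R-1/(2R)$, and so small that $\int_{{\cal S}\setminus{\cal S}'}b_R|\psi|^2\le\frac12{\cal E}(\psi)$ for all $\psi$. This is possible because, for fixed $R$, ${\cal E}^{1/2}$ controls the $L^4$ norm.

Let $\Omega$ be $\epsilon a(\theta)\,dx$ multiplied by a cut-off function of $x$ with values in $[0,1]$, equal to $1$ for $|x|\le R-1/R$ and to $0$ for $|x|\ge R-1/(2R)$. Put
\[
H=-(D^a-\Omega^a)(D_a-\Omega_a)+K,\qquad\Lambda_R=R^{3/2}e^{-R^2}.
\]
Then $wH=M$ on $|x|\le R-1/R$. We have $w\le Ce^{x^2}$ everywhere and $w\ge ce^{x^2}$ on ${\cal S}'$, so
\begin{equation}\label{big}
\Lambda_RA\ge c\sqrt R\to\infty .
\end{equation}
We shall show that the number of eigenvalues $z$ of $H$ with $\re z\le\Lambda_R$ stays bounded.

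Two estimates are needed. Since $|\Omega|\le C$, and since $\Omega=0$ and $K\ge0$ on the discs, we have for $\omega=e^{\pm i\pi/4}$
\begin{equation}\label{gar}
\re\big(\omega\langle H\psi,\psi\rangle\big)\ge\tfrac14{\cal E}(\psi)-C\int_{{\cal S}'}|\psi|^2 .
\end{equation}
Next, for $x\ge0$ we average the inequality $|\psi(x)|^2\le2|\psi(x')|^2+2|x-x'|\int|\partial_x\psi|^2dx$ over $x'\in[0,R]$ with the probability density $b_R/R$, and likewise for $x\le0$. This gives the first of the bounds
\begin{equation}\label{tr}
\begin{gathered}
\int|\psi(x,\theta)|^2d\theta\le2\big(R-|x|+R^{-1}\big){\cal E}(\psi),\\
\Lambda_R\|\psi\|^2\le CR^{-1/2}{\cal E}(\psi).
\end{gathered}
\end{equation}
The second follows from the first because $\Lambda_Rw\le CR^{3/2}e^{-R(R-|x|)}$.

We write the eigenvalues in question as $z=\Lambda_R-\zeta$ with $\re\zeta\ge0$. For one of the two choices of $\omega$,
\begin{equation}\label{om}
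\re(\omega z)\le(\Lambda_R-|\zeta|)/\sqrt2 .
\end{equation}

\medskip\noindent
\emph{Step 3: there is $\rho>0$ such that, for large $R$, all these eigenvalues have $|\zeta|>\rho$.} Otherwise there are eigenfunctions $u$ along a sequence with $R\to\infty$ and $\zeta\to0$. Multiply $Hu=zu$ by $\omega\chi^2\bar u$, where $\chi(x)$ is a real cut-off function, and integrate by parts. Applying (\ref{gar})--(\ref{om}) to $\psi=\chi u$ and absorbing the cross terms, we obtain for large $R$
\begin{equation}\label{cac}
{\cal E}(\chi u)+|\zeta|\int w|\chi u|^2\le C\int(\chi^2+\chi'^2)|u|^2 .
\end{equation}

Normalise $u$ so that the maximum of $\int|u|^2$ over strips $[x_0,x_0+1]\times S^1$ is $1$. By (\ref{cac}), $u$ is bounded in $H^1$ on every such strip. By (\ref{tr}) applied to $\chi u$, its values at $x=\pm R$ tend to zero in $L^2(S^1)$. We extend $u$ by zero to $|x|>R$.

Let $X=\min\{R,\sqrt{-\ln|\zeta|}\}$, so that $X\to\infty$, and fix any $d>0$. On $|x|\le X-d$ we eventually have $Mu=zwu$, and $zw\to0$ uniformly. On the part of ${\cal S}'$ where $|x|\ge X+d$ we have $|\zeta|w\ge ce^{2Xd}\to\infty$. By (\ref{cac}), $u$ tends to zero there in $L^2$, uniformly on strips.

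Now translate $x$ so that a maximising strip becomes $[0,1]\times S^1$. Along a subsequence, the translates of $(-X,X)$ converge to a set ${\cal I}$ which is $\mathbb R$, a half-line or empty. Moreover $u$ converges in $L^2_{loc}$ to some $u_\infty\ne0$, whose $L^2$ norm on every unit strip is at most $1$. Since the jumps at $x=\pm R$ tend to zero, $u_\infty\in H^1_{loc}(\mathbb R\times S^1)$.

By the preceding paragraphs, $Mu_\infty=0$ on ${\cal I}\times S^1$, and $u_\infty=0$ almost everywhere outside. So ${\cal I}$ is not empty. By elliptic regularity $u_\infty$ is smooth and bounded on $\overline{\cal I}\times S^1$, and it vanishes on the boundary. This contradicts $(*)$.

\medskip\noindent
\emph{Step 4: the eigenvalues with $|\zeta|>\rho$ are bounded in number.} Choose $X_1$ independent of $R$ so that $\rho w/4$ exceeds the constant $C$ of (\ref{gar}) on ${\cal S}'\cap\{|x|\ge X_1\}$. Then
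\[
\re\big(\omega\langle H\psi,\psi\rangle\big)+\frac\rho4\|\psi\|^2\ge\int_{|x|\le X_1}\Big(\frac14|d\psi|^2-C|\psi|^2\Big).
\]
The form on the right does not depend on $R$ and has finite index $m_0$. So the self-adjoint part of $\omega H$ has at most $m_0$ eigenvalues below $-\rho/4$. By (\ref{gar}) and $w\ge c$ on ${\cal S}'$, it is also bounded below by some $-C_1<0$ independent of $R$.

Let $m_\omega$ be the dimension of the sum of the generalised eigenspaces of $H$ with $\re(\omega z)\le-\rho/2$. Taking the real part of the trace of $\omega H$ over this space gives
\[
-m_0C_1-m_\omega\rho/4\le-m_\omega\rho/2,
\]
so $m_\omega\le4m_0C_1/\rho$. By (\ref{om}) and Step 3, for large $R$ every eigenvalue with $\re z\le\Lambda_R$ is counted for one of the two values of $\omega$. Their number is therefore at most a fixed integer $m$.

\medskip\noindent
\emph{Step 5: the spacetimes.} Rescale the metric of ${\cal S}$ so that $\Lambda_R$ becomes $2\Lambda$, and call it $\gamma$. Near $t=s=0$ in $\mathbb R^2\times{\cal S}$ consider the metric $-dt^2+\Gamma+2t\Pi+t^2\Xi$, where
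\[
\Gamma=ds^2+(1+s^2h_1)\gamma,\qquad\Pi=s\,h_2\gamma+2\,ds\,(\pm\Omega+s\alpha).
\]
Here $h_1,h_2$ are functions and $\alpha$ is a one-form on ${\cal S}$, and $\Xi$ is a symmetric tensor on the slice $t=0$. The surface $t=s=0$ has vanishing expansions, and for the appropriate sign its torsion is $\Omega$.

On this surface the Einstein tensor can be prescribed freely. By the constraint equations, $h_1$ contributes $-2h_1$ to the energy density. Up to an overall sign, $h_2$ and $\alpha$ contribute $-2h_2\,ds+\alpha$ to the momentum density. Finally, $\Xi$ affects only the spatial components, to which it contributes $\Xi-(\operatorname{tr}\Xi)\Gamma$, an invertible function of $\Xi$.

We arrange $G_{ab}+\Lambda g_{ab}=2\Lambda\,(dt^2)_{ab}$ on ${\cal S}$. This tensor is strictly positive on pairs of non-zero future causal vectors, so the dominant energy condition holds in a neighbourhood of ${\cal S}$. We take that neighbourhood as our spacetime. For $v^a=-k^a$ we get $W=2\Lambda$ and $L=H-2\Lambda$. Hence $\re\lambda_m>0$ by Step 4, and $A\to\infty$ by (\ref{big}). \hfill$\Box$

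\bigskip
We finally apply Theorem 1 to the situation considered at the end of \cite{WS}, where a slice contains several homologous MOTS, as happens at a jump or a merger. The area comparison given there is for stable surfaces. However, the interior of a merger typically also contains unstable MOTS \cite{PBH}. For these we obtain the following.

\bigskip\noindent
{\bf Corollary.} In the setting of Theorem 1 let $\Lambda>0$. Fix $m\ge0$ and $\varsigma\ge0$, and put $\tau=1-1/(2+2\varsigma)$ and $N_0=1+C_\tau m$.
\begin{enumerate}
\item Every MOTS with index at most $m$ and $\lambda_0\ge-\varsigma\Lambda$ satisfies
\begin{equation}\label{cor}
g<N_0,\qquad|Q|\le\frac{N_0}{\sqrt{2\Lambda}},\qquad\frac{4\pi Q^2}{N_0}\le A\le\frac{8\pi N_0}{\Lambda}.
\end{equation}
\item If two such MOTS, with areas $A_i$ and $A_f$, bound a charge-free domain and have charge $Q\ne0$, then
\[
\frac{\Lambda Q^2}{2N_0^2}\le\frac{A_i}{A_f}\le\frac{2N_0^2}{\Lambda Q^2}.
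\]
\end{enumerate}

\noindent
{\bf Proof.} We have $\re\lambda_m\ge0$ and $(1-\tau)\lambda_0\ge-\Lambda/2$, so $\Lambda^*\ge\Lambda/2$. Since $N\le N_0$, (\ref{cor}) follows from (\ref{main}) and (\ref{gq}). In the second part both surfaces have the same $Q^2$ by Gauss' law, and we apply (\ref{cor}) to each. \hfill$\Box$

\bigskip\noindent
{\bf Remarks.}
\begin{enumerate}
\item Inequality (\ref{simon}) gives bounds of this type only for $\varsigma<1$.
\item Simon \cite{WS} expected that $\lambda_0$ must enter the area bounds once stability is dropped. Theorem 2 confirms this, even when the topology is fixed and the index is bounded.
\item In the examples of Theorem 2 the symmetrised operator is $-\Delta+K-2\Lambda$. By \cite{GNS} its index is at least $c(2\Lambda A-4\pi)$, which tends to infinity, while the index of $L$ stays bounded. So the comparison of principal eigenvalues in \cite{GS} has no counterpart for the index.
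\item We have not determined the least $m$ for which Theorem 2 holds. In particular, we do not know whether $\Lambda A$ is bounded for spheres of index one independently of $\lambda_0$.
\end{enumerate}

\end{document}
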